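\documentclass[english]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathbf f}
\newcommand{\vv}{\mathbf v}
\newcommand{\ee}{\mathbf e}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\supp}{supp}

\title[Calder\'on problem with locally integrable potentials]{Fractional anisotropic Calder\'on problem with locally integrable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $A=\Delta_g+V$ on a complete Riemannian manifold, where $V$ is only locally integrable and its negative part is in the Kato class. We prove that the source-to-solution operator of a fractional power of $A$, or the heat semigroup of $A$, on any nonempty open set determines the manifold up to isometry. It also determines $V$ within the conjugate radius, hence everywhere if there are no conjugate points, and it determines $V$ on every surface. The integrability exponent $1$ is optimal in all dimensions. The proof uses no unique continuation theorem. Its substitute is a trace inequality derived from an operator form of the Davies-Gaffney estimate.
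\end{abstract}

\subjclass[2020]{35R30, 35R11, 35J10, 58J50}
\keywords{Fractional anisotropic Calder\'on problem, Gel'fand's inverse problem, singular potential, local source-to-solution operator.}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth, connected and complete Riemannian manifold of dimension $n\ge2$ with empty boundary. We write $\Delta_g\ge0$ for its Laplace-Beltrami operator and $d\mu_g$ for its measure. A function $h\ge0$ belongs to the Kato class if
\[
\lim_{t\to0}\ \sup_{x\in M}\int_0^te^{-s\Delta_g}h(x)\,ds=0.
\]
Let $\mathscr V(M)$ be the set of real $V\in L^1_{\rm loc}(M)$ whose negative part $V_-$ is in the Kato class. It contains every locally integrable function that is bounded below. For $V\in\mathscr V(M)$, let $A=\Delta_g+V$ be the selfadjoint operator defined by the closed semibounded form
\[
\fa[u]=\int_M\left(|\nabla u|^2+V|u|^2\right)d\mu_g,\qquad u\in H^1(M),\quad V_+|u|^2\in L^1(M).
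\]
If $A\ge0$, $0<\alpha<1$ and $f$ is in the range of $A$, the equation $A^\alpha u=f$ is solved by
\[
A^{-\alpha}f=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-tA}f\,dt .
\]
Given an open set $O$ with characteristic function $\chi_O$, we take the sources in
\[
\tilde{\mathcal D}(O)=\{Au;\ u\in\Dom(A),\ \supp u\Subset O\}.
\]
This space depends only on the restrictions of $g$ and $V$ to $O$. Finally, $\conj(p)\in(0,\infty]$ denotes the conjugate radius at $p$, that is, the radius of the largest ball about $0$ in $T_pM$ on which $\exp_p$ is an immersion. Our main result is the following.

\begin{theorem}\label{main}
For $j=1,2$, let $(M_j,g_j)$ be a complete Riemannian manifold, $V_j\in\mathscr V(M_j)$ and $A_j=\Delta_{g_j}+V_j$. Suppose that the two manifolds share a nonempty open set $O$ on which $g_1=g_2$, and that one of the following conditions holds.

\noindent{\rm(i)} $A_j\ge0$, $V_1=V_2$ on $O$ and, for some $0<\alpha<1$,
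\begin{equation}\label{frac}
\chi_OA_1^{-\alpha}f=\chi_OA_2^{-\alpha}f,\qquad f\in\tilde{\mathcal D}(O).
\end{equation}
{\rm(ii)} For all $t>0$,
\begin{equation}\label{heat}
\chi_Oe^{-tA_1}f=\chi_Oe^{-tA_2}f,\qquad f\in L^2(O).
\end{equation}
Then there is a diffeomorphism $F:M_1\to M_2$, equal to the identity on $O$, such that $F^*g_2=g_1$ and, for every $p\in O$,
\[
V_1=V_2\circ F\quad\text{a.e. in }B(p,\conj(p)).
\]
If $M_1$ has no conjugate points, or if $n=2$, then $V_1=V_2\circ F$ a.e. in $M_1$.
\end{theorem}

The whole potential is thus recovered on $\mathbb R^n$, on flat tori, on round spheres and on all manifolds of nonpositive curvature, compact or not. The exponent $1$ cannot be lowered. For nonnegative potentials that are locally in weak $L^1$, neither the metric nor the potential is determined (Subsection \ref{sharp}). One case remains open: when $n\ge3$, we do not determine the potential beyond the conjugate radius.

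For $V=0$, Theorem \ref{main} was proved on closed manifolds in \cite{FGKU}, following \cite{Fe}, and on complete manifolds by Choulli and Ouhabaz \cite{CO}. These works pass from the fractional data to the wave equation and conclude with the boundary control method \cite{BK,HLOS}. Smooth lower order terms are treated in \cite{LNZ,SS}, a single measurement in \cite{LW}, and the different operator $\Delta_g^\alpha+V$ with smooth $V$ in \cite{FKU}. A solution of the classical anisotropic Calder\'on problem for smooth metrics is given in \cite{OA}.

With the data \eqref{heat}, the question is Gel'fand's inverse spectral problem, also called the multidimensional Borg-Levinson problem when $g$ is known. In a Euclidean domain, spectral data on an arbitrary part of the boundary determine a bounded potential \cite{KMO}. The results for unbounded potentials in \cite{PS,Po,CT} use data on the whole boundary and stop at the scale-invariant class $L^{n/2}$. (The negative part of a function in $L^{n/2}$ need not be in the Kato class, so that endpoint is not entirely contained in $\mathscr V$.)

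The boundary control method rests on Tataru's unique continuation theorem \cite{Ta}. Its extensions to rough settings, such as \cite{HL}, first extend that theorem. For Schr\"odinger operators with $n\ge3$, unique continuation holds when $V\in L^{n/2}_{\rm loc}$ \cite{JK} and fails for some $V\in L^q$ whenever $q<n/2$ \cite{KN,KT}. We know of no such theorem for $\mathscr V(M)$ in general dimension; for the Kato class alone the question goes back to Simon \cite{Si}. We therefore allow solutions that vanish on $O$, and prove that they are too few to affect the first two heat coefficients.

Some notation is needed to state this. Fix $p\in M$ and $r_0>0$ smaller than the injectivity radius at $p$. Put $d=d(p,\cdot)$, $B_r=B(p,r)$, $\chi_r=\chi_{B_r}$ and $C(t)=\cos(t\sqrt A)$. The spaces of reachable states are
\[
H(r)=\begin{cases}L^2(B_r),&0\le r\le r_0,\\
\overline{\rm span}\,\{C(t)f;\ f\in L^2(B_{r_0}),\ 0\le t\le r-r_0\},&r\ge r_0.\end{cases}
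\]
Let $P(r)$ be the orthogonal projection onto $H(r)$. By finite speed of propagation $H(r)\subset L^2(B_r)$, so $N(r)=\chi_r-P(r)$ is also a projection. For smooth $V$, Tataru's theorem says that $N(r)=0$.

A family $(S_h)_{0<h<1}$ of operators from a Hilbert space into $L^2(M)$ is called \emph{regular} if their ranges are supported in a fixed compact set and, for each $k\ge0$, the operators $h^kS_h$ are uniformly bounded with values in $H^k$. An example is $\chi e^{-h^2\Delta_g}$ with $\chi\in C_0^\infty(M)$. By Sobolev's inequality, a regular family satisfies the Hilbert-Schmidt bound
\begin{equation}\label{sob}
\|\gamma S_h\|_\HS^2\le Ch^{-n}\|\gamma\|_{L^2}^2,\qquad\gamma\in L^2(M).
\end{equation}

\begin{theorem}\label{thin}
Let $V\in\mathscr V(M)$ and let $(S_h)$ be regular. As $h\to0$,
\begin{align}
\|N(T)S_h\|_\HS^2&=o(h^{-n}),&&T>0,\label{thin1}\\
\int_0^T\|N(r)S_h\|_\HS^2\,dr&=o(h^{2-n}),&&0<T<\conj(p).\label{thin2}
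\end{align}
\end{theorem}

Several ingredients of the proofs are borrowed. The moment argument of Subsection \ref{ss1} comes from \cite{FGKU,CO}. The distance operator of Subsection \ref{ss2} is Belishev's eikonal operator \cite{Be}, and exponential weights are used as in \cite{Da}. Volumes of domains of influence were used to recover a manifold in \cite{Ok}. The operator $\cU$ in Proposition \ref{key} plays the role of the transformation operator of Gel'fand and Levitan \cite{GL}, and the comparison of traces is modeled on the one-dimensional sum rules of \cite{ZF}. The direct theory that we need is collected in Appendix \ref{app}.

\section{Proof of the main results}

\subsection{Reduction to the heat equation}\label{ss1}

\begin{lemma}\label{red}
In Theorem \ref{main}, condition {\rm(i)} implies condition {\rm(ii)}.
\end{lemma}

\begin{proof}
Let $f\in L^2(O)$ have compact support. There is $\epsilon>0$ such that, for $|s|\le2\epsilon$, the waves $\cos(s\sqrt{A_j})f$ coincide and are compactly supported in $O$. For $\phi\in C_0^\infty(-\epsilon,\epsilon)$, set $u=\int\phi(s)\cos(s\sqrt{A_j})f\,ds$. Then $A_1^ku=A_2^ku\in\tilde{\mathcal D}(O)$ for $k\ge1$. Define
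\[
y(t)=\chi_Oe^{-tA_1}u-\chi_Oe^{-tA_2}u .
\]
All derivatives of $y$ are bounded. They are $O(e^{-c/t})$ as $t\to0$, because
\[
e^{-tA_j}=(4\pi t)^{-1/2}\int_{\mathbb R}e^{-s^2/4t}\cos(s\sqrt{A_j})\,ds
\]
and the two waves issued from $A_j^ku$ agree for $|s|\le\epsilon$. Applying \eqref{frac} to $A_j^ku$ gives $\int_0^\infty t^{\alpha-1}y^{(k)}(t)dt=0$. After $k$ integrations by parts and the substitution $s=1/t$, this reads
\[
\int_0^\infty s^{k-1}\,s^{-\alpha}y(1/s)\,ds=0,\qquad k\ge1.
\]
The function $s^{-\alpha}y(1/s)$ is integrable and decays exponentially. Its Laplace transform is holomorphic near $0$ with zero Taylor series, so $y=0$. We conclude by letting $\phi$ tend to the Dirac mass.
\end{proof}

\subsection{A Davies-Gaffney inequality for the distance operator}\label{ss2}

Until Subsection \ref{ss5} we work with a single triple $(M,g,V)$. We first observe that
\begin{equation}\label{band}
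C(t)H(r)\subset H(r+t),\qquad r,t\ge0.
\end{equation}
For $r\ge r_0$ this follows from $2C(t)C(s)=C(t+s)+C(t-s)$, and for $r+t\le r_0$ from finite speed of propagation. In the remaining case, write $C(t)=2C(t-s)C(s)-C(t-2s)$ with $s=r_0-r$.

For a nonincreasing $\psi\in C^1([0,\infty))$ tending to $0$ at infinity, define
\[
\psi(D)=\int_0^\infty|\psi'(r)|P(r)\,dr .
\]
This is the functional calculus of the selfadjoint operator $D=\int r\,dP(r)$ on the closure of $\bigcup_rH(r)$, extended by zero on the orthogonal complement. In particular $\psi(D)^2=\psi^2(D)$, and
\begin{equation}\label{diff}
\psi(d)-\psi(D)=\int_0^\infty|\psi'(r)|N(r)\,dr\ge0 .
\end{equation}

\begin{lemma}\label{DG}
Let $\tau>0$, $W=e^{-\tau D}$ and $u\in\Dom(A)$. Then $Wu\in\Dom(\fa)$ and
\[
\fa[Wu]\le\Re\big(W(A+\tau^2)u\,\big|\,Wu\big).
\]
\end{lemma}

\begin{proof}
Let $D_T=\int_0^T(1-P(r))dr$. Then $e^{-\tau D_T}\to W$ in norm as $T\to\infty$. Since $\fa$ is lower semicontinuous on $L^2$, we may replace $D$ by the bounded operator $D_T$.

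By \eqref{band}, $C(t)$ does not couple spectral subspaces of $D_T$ that belong to intervals at distance larger than $t$. Dividing $[0,T]$ into short intervals, we see that the entire function $z\mapsto e^{izD_T}C(t)e^{-izD_T}$ has exponential type at most $t$. It is bounded by $\|C(t)\|$ on the real line, so Bernstein's inequality gives
\[
\|\mathrm{ad}_{D_T}^kC(t)\|\le t^k\|C(t)\|,\qquad k\ge1.
\]
Put $A_t=2t^{-2}(1-C(t))$ and $v=e^{-\tau D_T}u$. Expand $e^{-\tau D_T}A_te^{\tau D_T}$ in powers of $\tau$. The odd terms are skew-adjoint, whence
\[
\Re(e^{-\tau D_T}A_tu|v)\ge(A_tv|v)-2t^{-2}(\cosh\tau t-1)\|C(t)\|\,\|v\|^2.
\]
As $t\to0$, we have $A_tu\to Au$ and $\|C(t)\|\to1$. The $A_t$ are uniformly bounded below, and Fatou's lemma for the spectral measure of $v$ completes the proof.
\end{proof}

\subsection{From test functions to reachable states}\label{ss3}

Outside the cut locus $\Cut(p)$ we use polar coordinates $x=\exp_p(r\theta)$, $0<r<c(\theta)$, in which $g=dr^2+g_r$ and $d\mu_g=J\,dr\,d\theta$. Define the inward shift and its generator by
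\[
f_s(r,\theta)=\Big(\frac{J(r+s,\theta)}{J(r,\theta)}\Big)^{1/2}f(r+s,\theta),\qquad X=\partial_r+\tfrac12\partial_r\log J,
\]
with $f_s=0$ where $r+s\ge c(\theta)$. We call $(M,g,V)$ a \emph{model} if $\exp_p$ is a diffeomorphism and, for large $r$, the metric $g_r$ is independent of $r$ and $V=0$.

For a sequence $\ff=(f_i)$ we write $\|\ff\|^2=\sum\|f_i\|^2$ and $\fa[\ff]=\sum\fa[f_i]$, and operators act termwise. We say that $\ff$ is \emph{admissible} if the following conditions hold.

\noindent$\mathbf{(h1)}$ $\sum\|f_i\|_{H^1}^2<\infty$ and $\sum|f_i|^2$ is bounded. Either $(M,g,V)$ is a model, or the $f_i$ are supported in one compact subset of $M\setminus\Cut(p)$.

\noindent$\mathbf{(h2)}$ There is $\eta>0$ such that, for all small $s\ge0$,
\[
\sum_i|((f_i)_s|u)|^2\le e^{-\eta s}\sum_i|(f_i|u)|^2,\qquad u\in L^2(M\setminus B_{r_0}).
\]

The next proposition is the central step. It replaces an admissible sequence by reachable states which have the same scalar products and no more energy.

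\begin{proposition}\label{key}
There is a contraction $\cU$ on $L^2(M)$ such that $\cU L^2(B_r)\subset H(r)$ for all $r$ and, for every admissible $\ff$,
\[
\cU^*\cU\ff=\ff,\qquad\fa[\cU\ff]\le\fa[\ff].
\]
\end{proposition}

\begin{proof}
Lemma \ref{DG} and the conclusion are unchanged if we add a constant to $A$ while keeping $D$. We may thus assume that $\fa[u]\ge\|u\|^2$.

By \eqref{diff}, $e^{-2\tau D}\le e^{-2\tau d}$. Hence $\Omega_\tau=e^{-\tau D}e^{\tau d}$, defined on compactly supported functions, extends to a contraction. It is the identity on $L^2(B_{r_0})$, and
\begin{equation}\label{tight}
\|(1-P(r'))\Omega_\tau\chi_r\|\le e^{-\tau(r'-r)},\qquad r<r'.
\end{equation}
Let $\cU$ be a weak limit of $\Omega_\tau$ along a sequence $\tau\to\infty$, fixed from now on. By \eqref{tight}, $\cU L^2(B_{r'})\subset H(r')$ for all $r'$. A contraction that fixes a subspace preserves its orthogonal complement. So $\cU f-f$ vanishes on $B_{r_0}$ and depends only on $(1-\chi_{r_0})f$. We may therefore multiply $\ff$ by a cutoff equal to $1$ outside $B_{r_0/2}$, and assume that $\ff$ vanishes near $p$. For the same reason, the operator
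\[
K=\tau(1-\Omega_\tau^*\Omega_\tau),\qquad0\le K\le\tau,
\]
vanishes on $L^2(B_{r_0})$.

\emph{Step 1.} Consider the closed sectorial form
\[
\fa_\tau(u,\varphi)=\fa(u,\varphi)+\tau\int_M\left(u\,\nabla d\cdot\nabla\bar\varphi-\bar\varphi\,\nabla d\cdot\nabla u\right)d\mu_g,
\]
whose real part is $\fa$. For $f\in L^2(M)$, let $v(s)$ solve
\[
2\tau(v'|\varphi)+\fa_\tau(v,\varphi)=0\quad\text{for }\varphi\in\Dom(\fa),\qquad v(0)=f.
\]
If $f$ has compact support then, since $|\nabla d|=1$ a.e., we have $v=e^{-\tau d}u$ with $u(s)=e^{-s(A+\tau^2)/2\tau}e^{\tau d}f$. Thus $\Omega_\tau v=e^{-\tau D}u$. The equation for $v$ and Lemma \ref{DG} give
\[
\tau\frac d{ds}\|v\|^2=-\fa[v],\qquad\tau\frac d{ds}\|\Omega_\tau v\|^2\le-\fa[\Omega_\tau v].
\]
Subtract and integrate over $(0,\epsilon)$. The result extends to all $f\in L^2$ by approximation and lower semicontinuity. Summing over $i$, we obtain for the solution $\vv$ with initial value $\ff$
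\begin{equation}\label{st1}
\int_0^\epsilon\fa[\Omega_\tau\vv]\,ds+\|K^{1/2}\ff\|^2\le\int_0^\epsilon\fa[\vv]\,ds+\|K^{1/2}\vv(\epsilon)\|^2 .
\end{equation}

\emph{Step 2.} Fix a small $\epsilon>0$. By $\mathbf{(h1)}$, the map $s\mapsto\ff_s$ is continuous in $H^1$ on $[0,\epsilon]$ and $\sum|(f_i)_s|^2$ is uniformly bounded. As $V\in L^1_{\rm loc}$, the function $s\mapsto\fa[\ff_s]$ is continuous. Moreover $\partial_s\ff_s=X\ff_s$, and an integration by parts gives $\fa_\tau(\ff_s,\varphi)=\fa(\ff_s,\varphi)-2\tau(X\ff_s|\varphi)$. Therefore $\ee(s)=\vv(s)-\ff_s$ satisfies
\[
\tau\|\ee(s)\|^2+\int_0^s\fa[\ee]\,d\sigma=-\Re\int_0^s\fa(\ff_\sigma,\ee(\sigma))\,d\sigma .
\]
By the Cauchy-Schwarz inequality, the left hand side is bounded independently of $\tau$. Hence $\sup_s\|\ee(s)\|\to0$, and $\ee\to0$ weakly for the norm $(\int_0^\epsilon\fa[\ee])^{1/2}$. The right hand side then tends to $0$, and so
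\begin{equation}\label{st2}
\tau\|\ee(\epsilon)\|^2+\int_0^\epsilon\fa[\ee]\,ds\to0\qquad\text{as }\tau\to\infty .
\end{equation}

\emph{Step 3.} Apply $\mathbf{(h2)}$ to $u=K^{1/2}\varphi_k$, where $(\varphi_k)$ is an orthonormal basis, and sum over $k$. This gives $\|K^{1/2}\ff_\epsilon\|^2\le e^{-\eta\epsilon}\|K^{1/2}\ff\|^2$. By \eqref{st2}, $\|K^{1/2}\ee(\epsilon)\|\to0$. Consequently \eqref{st1} yields
\[
\int_0^\epsilon\fa[\Omega_\tau\vv]\,ds+(1-e^{-\eta\epsilon/2})\,\tau\left(\|\ff\|^2-\|\Omega_\tau\ff\|^2\right)\le\int_0^\epsilon\fa[\ff_s]\,ds+o(1).
\]
It follows first that $\|\Omega_\tau f_i\|\to\|f_i\|$. Next, let $\epsilon$ tend to $0$ sufficiently slowly as $\tau\to\infty$, and put $\mathbf u_\tau=\epsilon^{-1}\int_0^\epsilon\Omega_\tau\vv\,ds$. By convexity of $\fa$ and Step 2,
\[
\limsup\fa[\mathbf u_\tau]\le\fa[\ff],\qquad\|\mathbf u_\tau-\Omega_\tau\ff\|\to0 .
\]
Thus $\mathbf u_\tau\to\cU\ff$ weakly and $\fa[\cU\ff]\le\fa[\ff]$. By Rellich's theorem $\Omega_\tau f_i\to\cU f_i$ in $L^2_{\rm loc}$, and by \eqref{tight} no mass escapes to infinity. Hence $\|\cU f_i\|=\|f_i\|$. For a contraction, this means $\cU^*\cU f_i=f_i$.
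\end{proof}

Since $\cU\chi_r=P(r)\cU\chi_r$, we record that
\begin{equation}\label{loc}
\cU\chi_r\cU^*\le P(r),\qquad\|\chi_rf_i\|=\|\chi_r\cU^*P(r)\cU f_i\|\le\|\chi_r\cU f_i\|.
\end{equation}

\subsection{Proof of Theorem \ref{thin}}\label{ss4}

Both estimates follow from the same idea. We choose an admissible sequence that is almost optimal in a variational problem. By Proposition \ref{key}, reachable states are then almost optimal too, which is possible only if $N(r)$ is small. We may assume $T>r_0$.

\begin{proof}[Proof of \eqref{thin1}]
Let $\mathrm{Op}_h$ be a semiclassical quantization on $M$ (see \cite{Zw}). If $0\le Q_h\le1$ then, along a subsequence,
\[
(2\pi h)^n\tr(Q_h\mathrm{Op}_h(b))\to\int_{T^*M}b\,\varpi\,dx\,d\xi,\qquad b\in C_0^\infty(T^*M),
\]
for some $0\le\varpi\le1$, which we call a limit density. Passing to limit densities preserves order. Let $\varpi\le\chi_T$ be any limit density of $P(T)$. It suffices to prove that $\varpi=\chi_T$. Indeed, this gives $\|N(T)\mathrm{Op}_h(b)\|_\HS^2=o(h^{-n})$ for all $b$, while $\limsup h^n\|(1-\mathrm{Op}_h(b))S_h\|_\HS^2$ is arbitrarily small when $0\le b\le1$ and $b=1$ on a large compact set.

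By the Hessian comparison theorem in $\overline{B_T}$, there is $\kappa>0$ such that $\partial_rg_r\le\kappa g_r$ for $r_0/2\le r<\min(T,c(\theta))$. In this range $e^{\kappa r}|\xi|^2_g$ is nondecreasing in $r$ when $\theta$ and the coordinates of $\xi$ are fixed. For $\Lambda>0$, put $\nu=\Lambda e^{-\kappa d}\chi_T$.

Choose $0<\eta<r_0/2$, finitely many disjoint compact sets $\omega_l$ of the unit sphere, each contained in a chart, and numbers $T_l<\min(T,\min_{\omega_l}c)$. Since $c$ is continuous, we can arrange that $\mathcal G=\bigcup_l[\eta,T_l]\times\omega_l$ fills $B_T$ up to an arbitrarily small measure. Let $\phi\in C_0^\infty(\mathbb R^n)$ be real, with $\|\phi\|_{L^2}=1$ and support in a small ball about $0$. In the coordinates $x=(r,\theta)$, with $J$ the density of $d\mu_g$, we use the coherent states (cf. \cite[Chapter 12]{LL})
\[
\phi_{y,\xi}(x)=J(x)^{-1/2}\phi(x-y)e^{ix\cdot\xi/h},
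\]
and we set
\[
\sigma=e^{-\eta r}\chi_{\mathcal G}\,\chi_{\{|\xi|_g^2<\nu\}},\qquad
\rho=(2\pi h)^{-n}\int\sigma(y,\xi)\,(\cdot|\phi_{y,\xi})\phi_{y,\xi}\,dy\,d\xi .
\]
States attached to different $\omega_l$ have disjoint supports, so $0\le\rho\le1$. Write $\rho=\sum(\cdot|f_i)f_i$. Condition $\mathbf{(h1)}$ is clear. Shifting $\ff$ replaces $\sigma(r,\cdot)$ by $\sigma(r+s,\cdot)$, which is at most $e^{-\eta s}\sigma(r,\cdot)$ for $r\ge r_0/2$. States centered at $r<r_0/2$ are supported in $B_{r_0}$. Hence $\mathbf{(h2)}$ holds.

Let $\epsilon>0$. Since $\sum|f_i|^2\le Ch^{-n}$, the potential contributes $O(h^{-n})$ to $\fa[\ff]$. For suitable $\eta$, $\mathcal G$ and $\phi$, a direct computation then gives
\[
\lim_{h\to0}(2\pi h)^n\left(h^2\fa[\ff]-(\nu\ff|\ff)\right)\le-\int(\nu-|\xi|_g^2)_+\,dx\,d\xi+\epsilon .
\]
The function $\nu$ is a nonincreasing function of $d$. By Proposition \ref{key} and \eqref{loc}, the expression in parentheses does not increase when $\ff$ is replaced by $\cU\ff$.

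We have $\cU\rho\,\cU^*\le P(T)$, so this operator has a limit density $\tilde\sigma\le\varpi$ along a further subsequence. As $V_-$ has form bound zero and $\|\ff\|^2=O(h^{-n})$,
\[
\int|\xi|_g^2\,\tilde\sigma\le\liminf\,(2\pi h)^nh^2\|\nabla\cU\ff\|^2\le\liminf\,(2\pi h)^nh^2\fa[\cU\ff].
\]
The bound on $h^{n+2}\|\nabla\cU\ff\|^2$ also prevents loss of mass at $\xi=\infty$. Since $\cU\ff$ is supported in $\overline{B_T}$, we get $(2\pi h)^n(\nu\,\cU\ff|\cU\ff)\to\int\nu\tilde\sigma$. Therefore
\[
\int(\nu-|\xi|_g^2)_+\,\varpi\ge\int(\nu-|\xi|_g^2)\,\tilde\sigma\ge\int(\nu-|\xi|_g^2)_+-\epsilon .
\]
The density $\varpi$ does not depend on $\epsilon$ or $\Lambda$. Letting $\epsilon\to0$ and then $\Lambda\to\infty$, we find $\varpi=\chi_T$.
\end{proof}

\begin{proof}[Proof of \eqref{thin2} for a model]
Fix an even integer $m>n$. Let $0<w\le1$ be a smooth nonincreasing function of $r$, constant near $0$ and equal to $e^{-\kappa r}$ for $r\ge r_0$, with $\kappa$ to be chosen. For small $h$, put
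\begin{equation}\label{not}
\begin{gathered}
R_0=(1+h^2\Delta_g)^{-1},\qquad R=(1+h^2A)^{-1},\qquad\rho=R_0(wR_0)^m,\\
Z_0=\tr(wR_0)^m,\qquad G=(Rw)^{m/2-1}Rw^{1/2},
\end{gathered}
\end{equation}
and define $G_0$ in the same way from $R_0$. We write $\tr(\rho V)=\int V(x)\rho(x,x)d\mu_g$.

\emph{Step 1: an admissible sequence.} Let $(\varphi_i)$ be an orthonormal basis with $w^{1/2}R_0w^{1/2}\varphi_i=\mu_i\varphi_i$, $\mu_i>0$. Set
\[
y_i=\mu_i^{-1}R_0w^{1/2}\varphi_i,\qquad f_i=\mu_i^{(m+1)/2}y_i .
\]
Then $w^{1/2}y_i=\varphi_i$, $\rho=\sum(\cdot|f_i)f_i$ and
\[
\|\ff\|^2+h^2\|\nabla\ff\|^2=\sum\mu_i^m=Z_0<\infty.
\]
The kernel of $\rho$ is bounded, so $\mathbf{(h1)}$ holds. To check $\mathbf{(h2)}$, write
\begin{equation}\label{L}
\rho=w^{m/2}L^{-1}w^{m/2},\qquad L=\prod_{j=0}^mw^{m/2-j}(1+h^2\Delta_g)w^{j-m/2}.
\end{equation}
The operator $L$ is symmetric. It differs from $(1+h^2\Delta_g)^{m+1}$ by $h$ times a semiclassical differential operator of order $2m+1$, whose coefficients are bounded with all their derivatives. Modify $X$ inside $B_{r_0}$ so that it becomes smooth on $M$ and stays skew-symmetric. Then $[X,L]$ is a semiclassical differential operator of order $2m+2$. By elliptic regularity,
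\[
|([X,L]v|v)|\le C_0(Lv|v),
\]
where $C_0$ is independent of $\kappa$ as long as $h\le h_0(\kappa)$. We choose $\kappa$ with $m\kappa\ge C_0+1$. For $u\in C_0^\infty(M\setminus\overline{B_{r_0}})$ and $v=L^{-1}w^{m/2}u$, we obtain
\[
-2\Re(\rho u|Xu)=-([X,L]v|v)-m\kappa(Lv|v)\le-(Lv|v)=-(\rho u|u).
\]
Applying this to the outward shifts $u_{-s}$ and integrating gives $(\rho u_{-s}|u_{-s})\le e^{-s}(\rho u|u)$. This is $\mathbf{(h2)}$.

\emph{Step 2: comparison of traces.} Let
\[
Y_1=R^{1/2}wR^{1/2}\ \ge\ Y_2=R^{1/2}w(D)R^{1/2}\ \ge\ 0,\qquad\fb[u]=\|u\|^2+h^2\fa[u].
\]
By \eqref{loc}, $w(D)\ge\cU w\,\cU^*$. With $z_i=\cU w^{1/2}\varphi_i$, Jensen's inequality gives
\[
\tr Y_2^m\ge\tr(w^{1/2}\cU^*R\,\cU w^{1/2})^m\ge\sum_i(Rz_i|z_i)^m .
\]
Since $\cU^*\cU y_i=y_i$, we have $1=(z_i|\cU y_i)^2\le(Rz_i|z_i)\,\fb[\cU y_i]$. We now use the tangent line inequality $x^{-m}\ge(m+1)\mu_i^m-m\mu_i^{m+1}x$ and Proposition \ref{key}:
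\begin{equation}\label{sum}
\tr Y_2^m\ge(m+1)Z_0-m\,\fb[\cU\ff]\ge(m+1)Z_0-m\,\fb[\ff]=Z_0-mh^2\tr(\rho V).
\end{equation}
By \eqref{A3}, the right hand side is $\tr Y_1^m+o(h^{2-n})$. Jensen's inequality in an eigenbasis of $Y_2$ shows that $\tr(Y_1^{m-1}Y_2)\ge\tr Y_2^m$. With $\cN=w(d)-w(D)$, we conclude that
\[
\|\cN^{1/2}G\|_\HS^2=\tr\left(Y_1^{m-1}(Y_1-Y_2)\right)\le\tr Y_1^m-\tr Y_2^m=o(h^{2-n}).
\]
By \eqref{A4}, the same bound holds with $G_0$ in place of $G$.

The operator $G_0G_0^*=R_0(wR_0)^{m-1}$ has a factorization like \eqref{L}, with a semiclassical differential operator of order $2m$. Hence $S_hS_h^*\le C\,G_0G_0^*$ for a regular family, and $\|\cN^{1/2}S_h\|_\HS^2=o(h^{2-n})$. Finally, $N(r)=0$ for $r\le r_0$, so \eqref{diff} gives $\int_0^TN(r)dr\le C\cN$.
\end{proof}

\begin{proof}[Proof of \eqref{thin2} in general]
Let $T<T'<T''<\conj(p)$. Make $T_pM$ into a model whose metric and potential are $\exp_p^*g$ and $V\circ\exp_p$ for $r<T''$, the potential being zero elsewhere. Objects of this model carry a tilde. The operator
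\[
(Eu)(x)=\sum_{\exp_p\tilde x=x,\ |\tilde x|<T''}u(\tilde x)
\]
is bounded between the $L^2$ spaces. It sends waves compactly supported in $\{r<T''\}$ to waves on $M$. Thus $E\tilde H(r)\subset H(r)$ for $r\le T$, and
\begin{equation}\label{desc}
N(r)E\tilde\chi_r=N(r)E\tilde N(r).
\end{equation}

Fix $\lambda>0$ and put $\delta=\lambda h$. Let $\beta$ be the average of the characteristic function of $\{r<\min(T',c(\theta))\}$ over geodesic balls of radius $\delta$, taken with a smooth radial weight and normalized. This averaging commutes with local isometries, so $E\beta=1$ on $B_T$. If $\beta(\tilde x)\ne0$ and $x=\exp_p\tilde x$, then $d(x)\le|\tilde x|\le d(x)+2\delta$. If moreover $\mathrm{dist}(x,\Cut(p))>\delta$, then $|\tilde x|=d(x)$. For $r\le T$, the function $\gamma_r=\chi_r-E(\tilde\chi_r\beta)$ therefore has values in $[0,1]$ and vanishes outside the set
\[
\{r-2\delta\le d<r\}\cap\{\mathrm{dist}(\cdot,\Cut(p))\le\delta\}.
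\]
A cut point in $\overline{B_{T'}}$ is reached by finitely many minimizing geodesics, along none of which it is conjugate to $p$. Near it, they define smooth branches $r_1,\dots,r_k$ of the distance with distinct gradients, and $\Cut(p)$ lies in the union of the hypersurfaces $\{r_i=r_j\}$, $i\ne j$. By compactness, the $\delta$-neighborhood of $\Cut(p)$ meets $B_T$ in a set of measure $O(\delta)$. Hence $\int_0^T\|\gamma_r\|_{L^2}^2dr\le C\delta^2$.

For fixed $\lambda$, the family $\tilde S_hu=\beta\cdot(S_hu)\circ\exp_p$ is regular on the model. By \eqref{desc},
\[
N(r)S_h=N(r)\gamma_rS_h+N(r)E\tilde N(r)\tilde S_h .
\]
From \eqref{sob} and the model case,
\[
\limsup_{h\to0}h^{n-2}\int_0^T\|N(r)S_h\|_\HS^2\,dr\le C\lambda^2,
\]
with $C$ independent of $\lambda$. It remains to let $\lambda\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss5}

Take points $p_1,\dots,p_k$, with distance functions $d_i$ and distance operators $D_i$, and nonincreasing compactly supported functions $\psi_i\in C^1([0,\infty))$. Set
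\[
\Psi=\prod_i\psi_i(d_i),\qquad\mathcal T(t)=\tr\left(e^{-tA/2}\psi_1(D_1)\cdots\psi_k(D_k)e^{-tA/2}\right).
\]
We denote by $k_t$ and $k_t^V$ the kernels of $e^{-t\Delta_g}$ and $e^{-tA}$.

\begin{lemma}\label{trace}
As $t\to0$, $(4\pi t)^{n/2}\mathcal T(t)\to\int\Psi\,d\mu_g$. If $\supp\psi_i\subset[0,\conj(p_i))$ for all $i$, then
\[
\mathcal T(t)=\int\Psi(x)k_t(x,x)\,d\mu_g-\frac t{(4\pi t)^{n/2}}\Big(\int\Psi V\,d\mu_g+o(1)\Big).
\]
\end{lemma}

\begin{proof}
Put $h^2=t/2$ and $\cN_i=\psi_i(d_i)-\psi_i(D_i)$. Assume first the condition on the supports. We claim that, for every Lipschitz function $\phi$,
\begin{equation}\label{claim}
\|\cN_i^{1/2}\phi\,e^{-h^2A}\|_\HS^2=o(h^{2-n}).
\end{equation}
Since $\cN_i$ lives in a ball, we can insert a cutoff $\chi\in C_0^\infty(M)$ after $\phi$ and assume that $\phi$ has compact support. By \eqref{A1}, we can replace $A$ by $\Delta_g$. Let $\phi_h$ be a mollification of $\phi$ at scale $\lambda h$. By \eqref{sob},
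\[
\|(\phi-\phi_h)\chi e^{-h^2\Delta_g}\|_\HS^2\le C\lambda^2h^{2-n}.
\]
The family $\phi_h\chi e^{-h^2\Delta_g}$ is regular, so \eqref{diff} and \eqref{thin2} apply to it. Letting $\lambda\to0$ proves \eqref{claim}.

Now expand $\prod_i(\psi_i(d_i)-\cN_i)$. Apart from $\Psi$, each term has the form $\phi\,\cN_i^{1/2}Q\,\cN_j^{1/2}\phi'$, where $\cN_i$ and $\cN_j$ are its first and last factors of this kind (possibly the same one), $Q$ is bounded and $\phi,\phi'$ are Lipschitz. By \eqref{claim} and the Cauchy-Schwarz inequality,
\[
\mathcal T(t)=\int\Psi(x)k_t^V(x,x)\,d\mu_g+o(h^{2-n}).
\]
Without the condition on the supports, we use \eqref{thin1} and dominated convergence in $r$, and the error is $o(h^{-n})$. Both assertions now follow from \eqref{A2}.
\end{proof}

We return to the setting of Theorem \ref{main}. By Lemma \ref{red}, we may assume \eqref{heat}. The spectral measures of $A_1$ and $A_2$ then have the same compression to $L^2(O)$. Hence $\Phi(A_1)f\mapsto\Phi(A_2)f$, for $f\in L^2(O)$ and $\Phi$ bounded and Borel, extends to a unitary operator between the reducing subspaces generated by $L^2(O)$. Take $p_i\in O$, with radii $r_0$ so small that the initial balls are relatively compact in $O$. This unitary operator intertwines the heat semigroups and the projections $P(r)$ of the two manifolds. Therefore
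\begin{equation}\label{equal}
\mathcal T_1(t)=\mathcal T_2(t),\qquad t>0 .
\end{equation}

\emph{Determination of the manifold.} By \eqref{equal} and the first part of Lemma \ref{trace}, the maps $x\mapsto(d_{g_j}(p_i,x))_{i\le k}$ push $\mu_{g_1}$ and $\mu_{g_2}$ to the same measure on $\mathbb R^k$. These maps are continuous and proper, so their images both equal the support of this measure. Let $(p_i)$ be dense in $O$ and let $k\to\infty$. By compactness, for each $x\in M_1$ there is $F(x)\in M_2$ such that
\begin{equation}\label{dist}
d_{g_2}(z,F(x))=d_{g_1}(z,x),\qquad z\in O.
\end{equation}
A point $y$ is determined by the function $\ell=d(\cdot,y)|_O$, since $y=\exp_z(-\ell(z)\nabla\ell(z))$ for almost every $z\in O$. It follows that $F(x)$ is unique, that $F$ is continuous, and that it is the identity on $O$. By symmetry it is bijective.

Fix $x$, and choose $z\in O$ distinct from $x$ and $F(x)$ and outside their cut loci. For $z'$ near $z$, the functions $d_{g_1}(z',\cdot)$ and $d_{g_2}(z',\cdot)$ are smooth near $x$ and $F(x)$ respectively. The differentials of the latter at $F(x)$ fill an open subset of the unit cosphere. So $n$ of these functions form a chart, and $F$ is smooth near $x$ by \eqref{dist}. Again by \eqref{dist}, $(dF_x)^*$ preserves the norm on an open cone of covectors, hence on all covectors. Thus $F^*g_2=g_1$.

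\emph{Determination of the potential.} Identify the manifolds by $F$. Let $p\in O$ and $T<T'<\conj(p)$. Choose a neighborhood $O'\subset O$ of $p$ such that $\conj(z)>T'$ and $\overline{B(p,T)}\subset B(z,T')$ for $z\in O'$. By \eqref{equal} and the second part of Lemma \ref{trace},
\[
\int\Psi\,(V_1-V_2)\,d\mu_g=0
\]
whenever $p_i\in O'$ and $\supp\psi_i\subset[0,T')$. These $\Psi$ span an algebra which separates the points of $\overline{B(p,T)}$ and has no common zero there. We may include in $\Psi$ a factor $\psi(d(p,\cdot))$ with $\supp\psi\subset[0,T)$. The Stone-Weierstrass theorem then gives $\psi(d(p,\cdot))(V_1-V_2)=0$. Hence $V_1=V_2$ a.e. in $B(p,\conj(p))$.

\emph{The case $n=2$.} It is enough to show that $N(r)=0$ for all $r$, since the second part of Lemma \ref{trace} then holds with no condition on the supports. Take $S_h=\chi e^{-h^2\Delta_g}$ in \eqref{thin2}. By Fatou's lemma and the monotonicity of $H(r)$, we get $H(r)=L^2(B_r)$ for $r<\conj(p)$. This holds for every center and every small $r_0$.

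Now let $T>r_0$ and $u\perp H(T)$. Let $\ell>0$ be smaller than the conjugate radius at all points of $\overline{B_T}$. Suppose that $u(t)=C(t)u$ vanishes on $B_r$ for $|t|\le T-r$, which is true for $r=r_0$. Then $C(s)u(t)=\frac12(u(t+s)+u(t-s))$ vanishes on $B_r$ for $|s|\le\ell$ and $|t|\le T-r-\ell$. The local result, applied at each center $z\in B_r$, shows that $u(t)=0$ on $B(z,\ell)$ for these $t$. So the property passes from $r$ to $r+\ell$. After finitely many steps $u=0$ on $B_T$, that is, $N(T)=0$. This completes the proof of Theorem \ref{main}.\qed

\section{Additional comments}

\subsection{Optimality of the exponent}\label{sharp}

Let $\omega\Subset M\setminus\overline O$ be a smooth domain, and let $V=1/\mathrm{dist}(\cdot,\partial\omega)+V_0$, where $V_0\ge0$ is bounded and supported in $\omega$. Then $V$ is locally in weak $L^1$, hence in $L^q_{\rm loc}$ for every $q<1$. The form $\fa$ is still closed and densely defined. Every function in its domain has zero trace on $\partial\omega$, because $1/r$ is not integrable at $0$. So $A$ is the direct sum of an operator on $L^2(\omega)$ and an operator on $L^2(M\setminus\omega)$.

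The data \eqref{frac} and \eqref{heat} involve only the second summand. They are independent of $V_0$, and of the metric and the topology inside $\omega$. Both conclusions of Theorem \ref{main} thus fail, already for $M=\mathbb R^n$.

\subsection{Consequences for unique continuation}

Let $M$ be closed, $V\in\mathscr V(M)$, and let $O$ be nonempty and open. Denote by $n_O(\lambda)$ the dimension of the span of the eigenfunctions of $A$ that vanish on $O$ and have eigenvalue at most $\lambda$. If $B_{r_0}\subset O$ and $r$ exceeds the diameter of $M$, this span lies in the range of $N(r)$. Hence $n_O(\lambda)\le e^2\|N(r)e^{-A/\lambda}\|_\HS^2$. By Theorem \ref{thin} and \eqref{A1}, $n_O(\lambda)=o(\lambda^{n/2})$, so these eigenfunctions have density zero. If $M$ has no conjugate points, then $n_O(\lambda)=o(\lambda^{n/2-1})$.

When $V=0$, inequality \eqref{sum} reads $\tr Y_2^m\ge\tr Y_1^m$, which forces $N(r)=0$ on a model. The iteration used above for $n=2$ then gives $N(r)=0$ on every complete manifold. This proves Tataru's theorem for $\partial_t^2+\Delta_g$, in the form $H(r)=L^2(B_r)$, without a Carleman estimate.

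\appendix

\section{}\label{app}

\subsection{Schr\"odinger operators with potentials in $\mathscr V(M)$}

We use the following standard facts, for which we refer to \cite{Si,Gu}. A function in the Kato class has form bound zero with respect to $\Delta_g$. For compactly supported functions, the Kato condition is local and agrees in charts with the Euclidean one. For $V\in\mathscr V(M)$ the Feynman-Kac formula holds, and $k_t^V(x,x)\le Ct^{-n/2}e^{Ct}$ locally uniformly in $x$. This bound is uniform in $x$ on a closed manifold and on a model.

The semigroup $e^{-tA}$ satisfies the Davies-Gaffney estimate, and $C(t)f$ is supported within distance $|t|$ of $\supp f$. See \cite[Section 3]{CS} for $A\ge0$; Duhamel's formula allows the addition of a constant. By uniqueness for the wave equation, $C(t)f$ depends only on $g$ and $V$ in a neighborhood of that set.

\subsection{Heat kernel estimates for integrable potentials}

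\begin{lemma}
Let $V\in\mathscr V(M)$ and let $\chi$ be continuous with compact support. As $t\to0$,
\begin{gather}
\|\chi(e^{-tA}-e^{-t\Delta_g})\|_\HS^2=o(t^{1-n/2}),\label{A1}\\
\int\chi(x)\,(k_t-k_t^V)(x,x)\,d\mu_g=\frac t{(4\pi t)^{n/2}}\Big(\int\chi V\,d\mu_g+o(1)\Big).\label{A2}
\end{gather}
On a model, with the notation \eqref{not}, we have as $h\to0$
\begin{gather}
\tr(wR)^m=Z_0-mh^2\tr(\rho V)+o(h^{2-n}),\label{A3}\\
\|G-G_0\|_\HS^2=o(h^{2-n}).\label{A4}
\end{gather}
\end{lemma}

\begin{proof}
In the formula expressing $e^{-tA}$ through $C(s)$, insert a smooth cutoff equal to $1$ near $s=0$. The remainder is a function of $A$ bounded by $C_ke^{-c/t}(1+|A|)^{-k}$ for every $k$. After multiplication by $\chi$ it is negligible in \eqref{A1} and \eqref{A2}, by the local bound on $k_t^V$. The main term depends only on the coefficients near $\supp\chi$. We may therefore assume throughout that $M$ is closed or a model, so that $V\in L^1(M)$.

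Let $\mathbb W_t=\int k_t(x,x)\,\mathbb P_{x,x}^t\,d\mu_g(x)$ be the measure on Brownian loops $\omega$ of duration $t$, where $\mathbb P_{x,x}^t$ is the law of the bridge. Let $I$, $I_-$ and $\bar I$ be the integrals of $V$, $V_-$ and $|V|$ along the loop. Put
\[
\mathcal E(t)=\int e^{I_-}\min(\bar I,\bar I^2)\,d\mathbb W_t .
\]
By the invariance of $\mathbb W_t$ under rotation of the loop, for $0\le u\in L^1(M)$,
\[
\int e^{I_-}\int_0^tu(\omega(s))\,ds\,d\mathbb W_t=t\int u(x)k_t^{-V_-}(x,x)\,d\mu_g\le Ct^{1-n/2}e^{Ct}\|u\|_{L^1}.
\]
In particular $\mathcal E(t)\le Ct^{1-n/2}e^{Ct}$. Split $|V|=\min(|V|,\Lambda)+(|V|-\Lambda)_+$, and accordingly $\bar I=I_1+I_2$. Then $\min(\bar I,\bar I^2)\le4\Lambda tI_1+2I_2$, whence
\[
\limsup_{t\to0}t^{n/2-1}\mathcal E(t)\le C\|(|V|-\Lambda)_+\|_{L^1}.
\]
Letting $\Lambda\to\infty$ gives $\mathcal E(t)=o(t^{1-n/2})$.

If the loop is cut into two arcs, and $I=I'+I''$ accordingly, then
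\begin{equation}\label{el}
|e^{-I}-1+I|+|(e^{-I'}-1)(e^{-I''}-1)|\le3e^{I_-}\min(\bar I,\bar I^2).
\end{equation}
By the Feynman-Kac formula, $\|e^{-tA}-e^{-t\Delta_g}\|_\HS^2\le3\mathcal E(2t)$, which proves \eqref{A1}. Up to $O(\mathcal E(t))$, the left hand side of \eqref{A2} equals
\[
\int\chi(\omega(0))\,I\,d\mathbb W_t=\int_0^t\!\!\iint V(y)\,k_s(y,x)\chi(x)k_{t-s}(x,y)\,d\mu_g(x)\,d\mu_g(y)\,ds .
\]
The integral in $x$ is $(4\pi t)^{-n/2}(\chi(y)+o(1))$ uniformly in $s$ and $y$. This proves \eqref{A2}.

Finally, substitute $R=\int_0^\infty e^{-s}e^{-h^2sA}ds$ for each of the $m$ resolvents in $\tr(wR)^m$. We get an integral over loops of $e^{-I}$ times a product of values of $w$. The terms $1$ and $-I$ of the exponential give $Z_0$ and $-mh^2\tr(\rho V)$. In the same way, $\tr(G-G_0)(G-G_0)^*$ is such an integral with $(e^{-I'}-1)(e^{-I''}-1)$ in place of $e^{-I}$. Since $0<w\le1$, \eqref{el} bounds the remainder in \eqref{A3} and the left hand side of \eqref{A4} by
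\[
C\int_0^\infty s^{m-1}e^{-s}\mathcal E(h^2s)\,ds .
\]
This is $o(h^{2-n})$ by dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} M. I. Belishev, Boundary control and tomography of Riemannian manifolds (the BC-method), Russian Math. Surveys 72 (2017), 581--644.

\bibitem{BK} M. I. Belishev and Y. V. Kurylev, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), Comm. Partial Differential Equations 17 (1992), 767--804.

\bibitem{CO} M. Choulli and E. M. Ouhabaz, Fractional anisotropic Calder\'on problem on complete Riemannian manifolds, arXiv:2303.03764.

\bibitem{CT} M. Choulli and H. Takase, Quantitative Borg-Levinson theorem for the magnetic Schr\"odinger operator with unbounded electrical potential, arXiv:2601.15847.

\bibitem{CS} T. Coulhon and A. Sikora, Gaussian heat kernel upper bounds via the Phragm\'en-Lindel\"of theorem, Proc. Lond. Math. Soc. 96 (2008), 507--544.

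\bibitem{Da} E. B. Davies, Heat kernel bounds, conservation of probability and the Feller property, J. Anal. Math. 58 (1992), 99--119.

\bibitem{Fe} A. Feizmohammadi, Fractional Calder\'on problem on a closed Riemannian manifold, arXiv:2110.07500.

\bibitem{FGKU} A. Feizmohammadi, T. Ghosh, K. Krupchyk and G. Uhlmann, Fractional anisotropic Calder\'on problem on closed Riemannian manifolds, J. Differential Geom. 131 (2025); arXiv:2112.03480.

\bibitem{FKU} A. Feizmohammadi, K. Krupchyk and G. Uhlmann, Fractional Calder\'on problem with a potential, arXiv:2610.06766.

\bibitem{GL} I. M. Gel'fand and B. M. Levitan, On the determination of a differential equation from its spectral function, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951), 309--360.

\bibitem{Gu} B. G\"uneysu, Covariant Schr\"odinger semigroups on Riemannian manifolds, Birkh\"auser, 2017.

\bibitem{HLOS} T. Helin, M. Lassas, L. Oksanen and T. Saksala, Correlation based passive imaging with a white noise source, J. Math. Pures Appl. 116 (2018), 132--160.

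\bibitem{HL} S. Honda and J. Lu, Gel'fand's inverse problem under Ricci curvature bounds, arXiv:2602.14527.

\bibitem{JK} D. Jerison and C. E. Kenig, Unique continuation and absence of positive eigenvalues for Schr\"odinger operators, Ann. of Math. 121 (1985), 463--494.

\bibitem{KN} C. E. Kenig and N. Nadirashvili, A counterexample in unique continuation, Math. Res. Lett. 7 (2000), 625--630.

\bibitem{KMO} Y. Kian, M. Morancey and L. Oksanen, Application of the boundary control method to partial data Borg-Levinson inverse spectral problem, Math. Control Relat. Fields 9 (2019), 289--312.

\bibitem{KT} H. Koch and D. Tataru, Sharp counterexamples in unique continuation for second order elliptic equations, J. Reine Angew. Math. 542 (2002), 133--146.

\bibitem{LW} M. Lassas and R. Wu, Determining complete Riemannian manifolds from local space-time, arXiv:2611.35468.

\bibitem{LL} E. H. Lieb and M. Loss, Analysis, second edition, Amer. Math. Soc., 2001.

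\bibitem{LNZ} Y.-H. Lin, G. Nakamura and P. Zimmermann, The Calder\'on problem for the Schr\"odinger equation in transversally anisotropic geometries with partial data, arXiv:2408.08298.

\bibitem{Ok} L. Oksanen, Solving an inverse problem for the wave equation by using a minimization algorithm and time-reversed measurements, Inverse Probl. Imaging 5 (2011), 731--744.

\bibitem{OA} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch, preprint, 2026, github.com/openai/math.

\bibitem{PS} L. P\"aiv\"arinta and V. Serov, An $n$-dimensional Borg-Levinson theorem for singular potentials, Adv. in Appl. Math. 29 (2002), 509--520.

\bibitem{Po} V. Pohjola, Multidimensional Borg-Levinson theorems for unbounded potentials, arXiv:1612.02937.

\bibitem{SS} T. Saksala and A. Shedlock, An inverse problem for symmetric hyperbolic partial differential operators on complete Riemannian manifolds, preprint, 2025.

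\bibitem{Si} B. Simon, Schr\"odinger semigroups, Bull. Amer. Math. Soc. 7 (1982), 447--526.

\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential Equations 20 (1995), 855--884.

\bibitem{ZF} V. E. Zakharov and L. D. Faddeev, Korteweg-de Vries equation: a completely integrable Hamiltonian system, Funct. Anal. Appl. 5 (1971), 280--287.

\bibitem{Zw} M. Zworski, Semiclassical analysis, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
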